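\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}

\title{A short proof of quantitative self-similarity in the age-structured renewal equation for subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Random walks with heavy-tailed waiting times are a standard model for the subdiffusion of molecules in cells. The time since the last jump of such a walk obeys a renewal equation with no stationary probability distribution. Using relative entropy, Berry, Lepoutre and Mateos Gonz\'alez found the rate at which its solutions approach an explicit ``pseudo-equilibrium'', and hence a self-similar profile. We give a short proof of their theorem. The pseudo-equilibrium is an exact superposition of true solutions started at different dates, and a coupling compares any two of these. The error is then bounded by the tail of a sum of three exponential random variables, which gives the six cases of the theorem at once. We also improve the constant in the reference case and show that the exponent in that case is optimal.
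\end{abstract}

\section{Introduction}

\subsection{The model in brief}

The mean squared displacement of a molecule tracked in a living cell often grows like $t^\mu$ with $0<\mu<1$ \cite{HF}. Continuous-time random walks \cite{MW,MK} reproduce this law when the probability of waiting longer than $a$ between two jumps decays like $a^{-\mu}$. Such a walk becomes Markovian once we record the age of the walker, that is, the time since its last jump. If a walker of age $a$ jumps at rate $\beta(a)$, the age distribution solves
\begin{equation}\label{eq_n}
\left\{
\begin{array}{l}
\partial_t n+\partial_a n+\beta(a)n=0,\qquad t>0,\ a>0,\smallskip\\
n(t,0)=\int_0^\infty\beta(a)n(t,a)\dd a,\smallskip\\
n(0,\cdot)=n^0.
\end{array}
\right.
\end{equation}
The waiting time has survival function $S(a)=\exp(-\int_0^a\beta)$ and density $\phi=\beta S$.

Throughout, $n^0$ is a probability measure on $[0,1)$. We write $\|\nu\|$ for the total mass of $|\nu|$, which is the $L^1$ norm when $\nu$ has a density.

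\subsection{Self-similar variables}

Set
\[
T=1+t=\ee^\tau,\qquad b=a/T.
\]
We call $T$ the \emph{date} and write $n_T=n(T-1,\cdot)$. Thus $n_1=n^0$, and no age exceeds the current date. The rescaled solution $w(\tau,\cdot)$ is the image of $n_T$ under $a\mapsto a/T$.

When $a\beta(a)\to\mu\in(0,1)$, the Dynkin--Lamperti theorem identifies its weak limit as the arcsine density
\[
W_\infty(b)=c_\infty\,b^{-\mu}(1-b)^{\mu-1},\qquad 0<b<1,\qquad c_\infty=\frac{\sin\pi\mu}{\pi};
\]
see \cite[Chapter XIV]{Feller} or \cite[Section 8.6]{BGT}. Error terms in arcsine laws have been obtained by operator renewal theory \cite{MT}. For subordinators, \cite{Sera} gives expansions of the density on compact subsets of $(0,1)$, under conditions on the Laplace exponent. The recent papers \cite{BGLQ,PT} study the flux $n(t,0)$ in connection with fractional diffusion limits. The $L^1$ rates considered here are due to Berry, Lepoutre and Mateos Gonz\'alez \cite{BLM}, and theirs is the only earlier proof we know.

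\subsection{Main results}

The hypotheses and the pseudo-equilibrium are those of \cite{BLM}.

\begin{hyp}[\textbf{H1}]
The rate $\beta$ is positive, bounded and non-increasing, and $a\beta(a)\to\mu\in(0,1)$ as $a\to\infty$.
\end{hyp}

\begin{hyp}[\textbf{H2}]
In addition to \textbf{(H1)}, the function $g(a)=\beta(a)-\frac{\mu}{1+a}$ satisfies $\int_a^\infty|g|\le K_0(1+a)^{-\alpha}$ for some $K_0,\alpha>0$ and all $a\ge0$.
\end{hyp}

The case $g=0$ is called the reference case. The letter $K$ denotes constants that depend only on $\beta$ and $\alpha$.

\begin{defn}
For $T>0$, let
\[
M_T(a)=c_\infty S(a)(T-a)^{\mu-1}\mathbf 1_{0\le a<T},\qquad Z(T)=\int_0^T M_T(a)\dd a.
\]
The pseudo-equilibrium is $W(\tau,b)=TM_T(Tb)/Z(T)$, the probability density on $[0,1)$ proportional to $S(\ee^\tau b)(1-b)^{\mu-1}$. We set
\[
\HH(\tau)=\|w(\tau,\cdot)-W(\tau,\cdot)\|=\|n_T-M_T/Z(T)\|.
\]
\end{defn}

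The next four statements contain, in this order, Proposition 3, Theorems 4 and 5, and Corollary 6 of \cite{BLM}. No result of that paper is used in their proofs.

\begin{prop}\label{prop_zero}
Under \textbf{(H1)}, $\HH(\tau)\to0$ as $\tau\to\infty$.
\end{prop}

\begin{thm}\label{thm_ref}
If $\beta(a)=\frac\mu{1+a}$, then for all $\tau\ge0$,
\[
\HH(\tau)\le\left(\frac2{1+\ee^\tau}\right)^\mu\left[\HH(0)+2\mu\int_0^\tau\ee^{(2\mu-1)\sigma}\dd\sigma\right].
\]
\end{thm}

The bound in \cite{BLM} has $8$ in place of $2\mu$. The main theorem is the following.

\begin{thm}\label{thm_gen}
Assume \textbf{(H2)}. Let $\lambda$ be the smallest entry of the triple $(\mu,1-\mu,\alpha)$, and let $m\in\{1,2,3\}$ be the number of entries equal to $\lambda$. Then for all $\tau\ge0$,
\[
\HH(\tau)\le K(1+\tau)^{m-1}\ee^{-\lambda\tau}.
\]
\end{thm}

\begin{rem}
Up to constant factors, $(1+\tau)^{m-1}\ee^{-\lambda\tau}$ equals
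\[
\begin{array}{ll}
\ee^{-\mu\tau}+\ee^{-(1-\mu)\tau}&\text{if }\alpha>1-\mu,\ \mu\ne1/2,\\
(1+\tau)\ee^{-\tau/2}&\text{if }\alpha>1-\mu,\ \mu=1/2,\\
\ee^{-\alpha\tau}+\ee^{-\mu\tau}&\text{if }\alpha<1-\mu,\ \alpha\ne\mu,\\
(1+\tau)\ee^{-\mu\tau}&\text{if }\alpha<1-\mu,\ \alpha=\mu,\\
\tau\ee^{-(1-\mu)\tau}+\ee^{-\mu\tau}\quad&\text{if }\alpha=1-\mu,\ \mu\ne1/2,\\
(1+\tau^2)\ee^{-\tau/2}&\text{if }\alpha=1-\mu,\ \mu=1/2.
\end{array}
\]
These are the six cases of \cite{BLM}. The second is written there as $\tau\ee^{-\tau/2}$, which has to be read for $\tau$ bounded away from $0$.
\end{rem}

\begin{cor}\label{cor_N}
Assume \textbf{(H2)} and let $N_\infty(t,a)=c_\infty a^{-\mu}(1+t-a)^{\mu-1}\mathbf 1_{a<1+t}$. Then
\[
\|n(t,\cdot)-N_\infty(t,\cdot)\|=\|w(\tau,\cdot)-W_\infty\|\le K\,\frac{(1+\ln(1+t))^{m-1}}{(1+t)^\lambda}.
\]
In the reference case one may take $\alpha=1$.
\end{cor}

\subsection{Outline}

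The proof in \cite{BLM} derives an approximate equation for $W$ and a relative entropy identity, bounds the dissipation, and integrates the resulting differential inequality. It then estimates the remainder through a comparison with the reference case, an integration by parts, and a singular double integral treated in three regimes.

We replace these steps with two observations. First, $M_T$ solves \eqref{eq_n} exactly if walkers of age $0$ are added at the signed rate $Z'(T)$, so it is a superposition of true solutions (Section~\ref{sec_structure}). Second, $|Z'|$ is dominated by a multiple of the density of a ratio of independent random variables, so in logarithmic time the sources of error add up as independent delays (Section~\ref{sec_rates}). These two sections prove both theorems. Section~\ref{sec_Winf} treats $W_\infty$ and the optimality of the exponent.

\section{Superposition structure}\label{sec_structure}

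In this section we assume only \textbf{(H1)}.

We first recall how \eqref{eq_n} is solved when a locally bounded source $h(t)$ is added to the right-hand side of the boundary condition. Let $v=n(\cdot,0)$. By the method of characteristics, $n(t,\cdot)$ is the sum of the density $S(a)v(t-a)$ on $(0,t)$ and of the measure $\frac{S(a+t)}{S(a)}n^0(\mathrm da)$ shifted by $t$. The boundary condition becomes
\[
v=\psi+h+\phi*v,\qquad\text{where}\quad\psi(t)=\int\frac{\phi(a+t)}{S(a)}\,n^0(\mathrm da).
\]
Since $\phi$ is bounded, the only locally bounded solution is $v=\sum_{j\ge0}\phi^{*j}*(\psi+h)$.

For $h=0$ we write $n(t,\cdot)=P_tn^0$. As $\phi^{*j}*\psi$ is the density of the time of the $(j+1)$-th jump, $P_t$ is the Markov semigroup of the age of a walker that jumps at rate $\beta$. The datum $\delta_0$ corresponds to $\psi=\phi$, so the same series gives Duhamel's formula for general $h$:
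\begin{equation}\label{eq_duhamel}
n(t,\cdot)=P_tn^0+\int_0^th(r)\,P_{t-r}\delta_0\dd r.
\end{equation}
By linearity, it holds with any finite measure as initial datum.

\subsection{Contraction for compactly supported data}

For the reference rate, the following contraction is obtained in \cite[Section 2.1]{BLM} from a differential inequality. We use the classical coupling of renewal processes through their failure rates \cite{Brown,Lindvall}.

\begin{lem}\label{lem_coupling}
If $0<s\le T$ and $\nu_1,\nu_2$ are probability measures on $[0,s]$, then
\[
\|P_{T-s}(\nu_1-\nu_2)\|\le\frac{S(T)}{S(s)}\,\|\nu_1-\nu_2\|.
\]
\end{lem}

\begin{proof}
After removing the common part of $\nu_1$ and $\nu_2$ and normalising, we may assume $\|\nu_1-\nu_2\|=2$. Start two walkers at date $s$ with age laws $\nu_1$ and $\nu_2$. Take an independent Poisson process of unit intensity on $(s,T]\times[0,\sup\beta]$. At each of its points $(r,y)$, let a walker jump if its age $a$ just before date $r$ satisfies $y\le\beta(a)$. Each walker then jumps at rate $\beta$.

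Both ages are at most $r$ at date $r$, and $\beta$ is non-increasing. Hence a point with $y\le\beta(r)$ resets both ages, which agree from then on. The ages can therefore differ at date $T$ only if there is no such point. This has probability $\exp(-\int_s^T\beta)=S(T)/S(s)$, and the distance between the two laws is at most twice that.
\end{proof}

\subsection{The pseudo-equilibrium as a superposition of solutions}

\begin{prop}\label{prop_super}
For $T=\ee^\tau\ge1$,
\begin{equation}\label{eq_super}
M_T=P_{T-1}M_1+\int_1^TZ'(s)\,P_{T-s}\delta_0\dd s,
\end{equation}
and consequently
\begin{equation}\label{eq_main}
\HH(\tau)\le\frac{S(T)}{Z(T)}\left[\frac{Z(1)}{S(1)}\,\HH(0)+2\int_1^T\frac{|Z'(s)|}{S(s)}\dd s\right].
\end{equation}
\end{prop}

\begin{proof}
Let $k(s)=c_\infty s^{\mu-1}\mathbf 1_{s>0}$. The function $M_T(a)=S(a)k(T-a)$ solves the transport equation in \eqref{eq_n} along characteristics. From $Z=S*k$ and $S=1-1*\phi$ we get $Z'=k-\phi*k$, that is,
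\[
M_T(0)=\int_0^\infty\beta(a)M_T(a)\dd a+Z'(T).
\]
So \eqref{eq_super} is \eqref{eq_duhamel} with $h(t)=Z'(1+t)$.

Since $n_T=P_{T-s}n_s$ for $1\le s\le T$ and $Z(T)=Z(1)+\int_1^TZ'$, it follows that
\[
M_T-Z(T)n_T=Z(1)\,P_{T-1}\Big(\frac{M_1}{Z(1)}-n_1\Big)+\int_1^TZ'(s)\,P_{T-s}(\delta_0-n_s)\dd s.
\]
Apply Lemma~\ref{lem_coupling} to each term and divide by $Z(T)$.
\end{proof}

Only the explicit function $Z$ remains to be studied. Since $S$ decreases,
\begin{equation}\label{eq_Zlow}
Z(T)\ge\frac{c_\infty}\mu\,T^\mu S(T).
\end{equation}
Next, let $L(a)=a^\mu S(a)$, and let $X$ be a random variable with density $W_\infty$. The substitution $a=sb$ gives
\begin{equation}\label{eq_ZL}
Z(s)=\EE\,L(sX),\qquad\text{hence}\qquad Z'(s)=\EE\,[XL'(sX)]\quad\text{for a.e. }s>0.
\end{equation}
The second formula follows from $L(a)=\int_0^aL'$ and Fubini's theorem.

\subsection{Convergence without a rate}

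This subsection is not needed for the two theorems.

\begin{proof}[Proof of Proposition~\ref{prop_zero}]
As $aL'(a)=(\mu-a\beta(a))L(a)$, formula \eqref{eq_ZL} reads
\[
\frac{sZ'(s)}{Z(s)}=\int_0^s(\mu-a\beta(a))\,\frac{M_s(a)}{Z(s)}\dd a.
\]
The factor $\mu-a\beta(a)$ is bounded and vanishes at infinity. By \eqref{eq_Zlow}, the probability density $M_s/Z(s)$ gives a fixed interval $[0,A]$ a mass $O(1/(sS(s)))$, which tends to $0$ because $S(s)=s^{-\mu+o(1)}$. Hence $Z'/Z=o(1/s)$.

The function $F=Z/S$ therefore satisfies $F'/F=Z'/Z+\beta\sim\mu/s$. So $F\to\infty$ and $|Z'|/S=o(F')$. The bracket in \eqref{eq_main} is thus $o(F(T))$, as required.
\end{proof}

\section{Rates of convergence to $W$}\label{sec_rates}

\subsection{The reference case: $\beta(a)=\frac\mu{1+a}$}

\begin{proof}[Proof of Theorem~\ref{thm_ref}]
Here $S(a)=(1+a)^{-\mu}$, and the substitution $x=(s-a)/(1+s)$ gives
\begin{equation}\label{eq_Zref}
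Z(s)=c_\infty\int_0^{s/(1+s)}x^{\mu-1}(1-x)^{-\mu}\dd x,\qquad Z'(s)=c_\infty\frac{s^{\mu-1}}{1+s}.
\end{equation}
Thus $0\le Z'(s)/S(s)\le c_\infty s^{2\mu-2}$, and $Z(T)\ge Z(1)\ge c_\infty S(1)/\mu$ by \eqref{eq_Zlow}. Now \eqref{eq_main} yields
\[
\HH(\tau)\le\frac{S(T)}{S(1)}\left[\HH(0)+2\mu\int_1^Ts^{2\mu-2}\dd s\right],
\]
which is the claim with $s=\ee^\sigma$.
\end{proof}

\subsection{The general class of $\beta$}

\begin{proof}[Proof of Theorem~\ref{thm_gen}]
Replacing $\alpha$ by $\min(\alpha,1)$ preserves \textbf{(H2)}, $\lambda$ and $m$, so we assume $\alpha\le1$. We have $L(a)=(\frac a{1+a})^\mu\exp(-\int_0^ag)$. The first factor increases to $1$ and is at least $\frac a{1+a}$, so for all $a\ge0$,
\begin{equation}\label{eq_L}
\int_a^\infty|L'|\le\ee^{\|g\|}\left(\frac1{1+a}+\int_a^\infty|g|\right)\le K(1+a)^{-\alpha}.
\end{equation}
Moreover $1/S(s)\le Ks^\mu$ for $s\ge1$, and $\HH(0)\le2$. Hence \eqref{eq_main} and \eqref{eq_Zlow} give
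\begin{equation}\label{eq_H2}
\HH(\tau)\le KT^{-\mu}+K\int_1^T(s/T)^\mu\,|Z'(s)|\dd s.
\end{equation}

We now read the right-hand side as a probability. Let $Y$ have density $|L'|/\|L'\|$, and let $\xi_1,\xi_2,\xi_3$ be exponential with rates $\mu$, $1-\mu$, $\alpha$. Take these variables and $X$ independent. The ratio $Y/X$ has density $\EE[X|L'(sX)|]/\|L'\|$, which is at least $|Z'(s)|/\|L'\|$ by \eqref{eq_ZL}. Since $(s/T)^\mu=\PP(\xi_1+\ln s>\tau)$ for $s\le T$, we obtain
\[
\HH(\tau)\le K\ee^{-\mu\tau}+K\,\PP\big(\xi_1+\ln(1/X)+\ln Y>\tau\big).
\]

For $0<y\le1$,
\[
\PP(X<y)=y^{1-\mu}c_\infty\int_0^1b^{-\mu}(1-yb)^{\mu-1}\dd b\le y^{1-\mu}.
\]
Together with \eqref{eq_L}, this shows that for every real $x$,
\[
\PP(\ln(1/X)>x)\le\PP(\xi_2>x),\qquad\PP(\ln Y>x)\le K\,\PP(\xi_3>x).
\]
By independence we may replace the two summands one at a time, which gives
\begin{equation}\label{eq_three}
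\PP\big(\xi_1+\ln(Y/X)>\tau\big)\le K\,\PP(\xi_1+\xi_2+\xi_3>\tau)\le K(1+\tau)^{m-1}\ee^{-\lambda\tau}.
\end{equation}
The last inequality follows by partial fractions: the density of $\xi_1+\xi_2+\xi_3$ has Laplace transform $\frac\mu{z+\mu}\cdot\frac{1-\mu}{z+1-\mu}\cdot\frac\alpha{z+\alpha}$, whose rightmost pole is $-\lambda$ and has order $m$. Since $\lambda\le\mu$, the theorem is proved.
\end{proof}

\begin{rem}
As in \cite{BLM}, monotonicity can be relaxed by using $\underline\beta(r)=\inf_{[0,r]}\beta$. We needed it only in Lemma~\ref{lem_coupling}. Without it, that lemma and \eqref{eq_main} hold with $\underline S(a)=\exp(-\int_0^a\underline\beta)$ in place of $S$, the function $Z$ being unchanged. If $a\underline\beta(a)\to\mu$, the proof of Proposition~\ref{prop_zero} applies with $F=Z/\underline S$. If $\int_0^a\underline\beta-\mu\ln(1+a)$ is bounded, which is the property used for this extension in \cite{BLM}, then \eqref{eq_H2} and Theorem~\ref{thm_gen} also remain valid.
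\end{rem}

\section{Rates of convergence to the profile $W_\infty$}\label{sec_Winf}

\subsection{From $W$ to $W_\infty$ and to natural variables}

\begin{proof}[Proof of Corollary~\ref{cor_N}]
We have $W(\tau,b)=L(Tb)W_\infty(b)/Z(T)$, and $Z(T)\ge1/K$ for $T\ge1$ by \eqref{eq_Zlow}. By \eqref{eq_L}, $L$ has a finite limit $L(\infty)$, and $|L(a)-L(\infty)|\le\|L'\|\,\PP(Y>a)$. Therefore
\[
\|W(\tau,\cdot)-W_\infty\|=\frac{\EE\,|L(TX)-\EE L(TX)|}{Z(T)}\le K\,\EE\,|L(TX)-L(\infty)|\le K\,\PP(Y/X>T).
\]
As $\xi_1\ge0$, the last probability is bounded by \eqref{eq_three}. We conclude with Theorem~\ref{thm_gen}, since the dilation $a=Tb$ preserves the norm and maps $W_\infty$ to $N_\infty(t,\cdot)$.
\end{proof}

\subsection{Optimality of the exponent}

Consider the reference case. If $n^0=\delta_0$, the walkers that have never jumped form an atom of mass $\ee^{-\mu\tau}$, so $\HH(\tau)\ge\ee^{-\mu\tau}$. This was observed in \cite{BLM}, where simulations also suggested that the upper bound might be improved for large $\mu$. A comparison of mean ages shows that the exponent $\min(\mu,1-\mu)$ is in fact optimal for every $\mu$.

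\begin{prop}
If $\beta(a)=\frac\mu{1+a}$, then for every probability measure $n^0$ on $[0,1)$,
\[
\liminf_{\tau\to\infty}\ \ee^{(1-\mu)\tau}\HH(\tau)\ge c_\infty\frac{1-\mu}\mu.
\]
\end{prop}

\begin{proof}
Since $a\beta(a)=\mu-\beta(a)$, the mean age has derivative $1-\int a\beta n=1-\mu+v(t)$, where $v=n(\cdot,0)$. The formula along characteristics and Corollary~\ref{cor_N} give
\[
\int_0^tv=\int_{[0,t)}(1+a)^\mu\,n_T(\mathrm da)\sim T^\mu\,\EE X^\mu=\frac{c_\infty}\mu T^\mu.
\]
Hence $n_T$ has mean $(1-\mu)T+\frac{c_\infty}\mu T^\mu+o(T^\mu)$. On the other hand,
\[
\big((1-\mu)T-\mu-a\big)M_T(a)=c_\infty\,\partial_a\big[(1+a)^{1-\mu}(T-a)^\mu\big].
\]
Integrating over $(0,T)$, and using $Z(T)\to1$ from \eqref{eq_Zref}, we find that $M_T/Z(T)$ has mean $(1-\mu)T+c_\infty T^\mu+o(T^\mu)$. Both measures are carried by $[0,T]$, so their means differ by at most $T\HH(\tau)$. The claim follows.
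\end{proof}

\section{Further questions}

We have not decided whether the factors $(1+\tau)^{m-1}$ are needed. Nor have we treated initial data with unbounded support, to which Lemma~\ref{lem_coupling} does not apply as stated. Identity \eqref{eq_super} is exact and does not involve $n^0$, so it may be useful for both questions.

\end{document}
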